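# On the distribution of the overlaps between eigenvectors of correlated sample covariance matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the law of the overlap between two individual bulk eigenvectors of large sample covariance matrices measured on intersecting time windows. The data are Gaussian, with an arbitrary well-conditioned population covariance. If the windows differ by $n$ observations, the overlap is Gaussian up to an error $n^{-1/2+\varepsilon}$, however slowly $n$ grows with the dimension. Its variance is the function previously obtained for spectrally averaged overlaps and $n$ proportional to the dimension. For sliding windows we find a Lorentzian profile, and a squared self-overlap distributed as $\chi_1^2/(2n\sin^2\varphi)$, where the phase $\varphi$ depends only on the limiting sample spectrum. We also discuss a consequence for cross-validation.

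## I. Introduction

The eigenvectors of a large covariance matrix are used to build portfolios, to clean noisy estimates and to detect changes in a system. When the dimension $N$ is comparable to the sample size $T$, they are strongly affected by sampling noise [1, 2]. To decide whether they have really changed between two measurements, one needs to know how much they move when the population matrix $C$ stays fixed.

Bun, Bouchaud and Potters [3] computed the mean squared overlap $\Phi$ between the eigenvectors of two independent sample covariance matrices, and found that it can be written without reference to $C$. They left open the size of the corrections and the case of intersecting windows. Riabov, Tikhonov and Bouchaud [4] obtained $\Phi$ for windows sharing a fixed fraction of their data, by invoking a two-resolvent local law. Submatrices are treated in [5]. These formulas describe overlaps averaged over many eigenvectors. They give no null distribution, as stressed in [6], where one is derived for fixed $N$.

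Results on individual eigenvectors exist in neighbouring settings. Projections on a deterministic direction are Gaussian for Wigner [7], deformed Wigner [8] and sample covariance matrices [9]. Quadratic forms in the eigenvectors of one sample covariance matrix are studied in [10, 11]. Upper bounds on cross-overlaps are known for two deformations of a Wigner matrix [12] and for Wigner minors [13]. None of these gives the law for intersecting windows, where each eigenvector depends on the observations that enter the other matrix.

In this paper we obtain that law. We prove that a single overlap is Gaussian with variance $\Phi/N$, with convergence of all moments and an explicit rate. The function $\Phi$ is that of [3, 4]. What is new is that no spectral averaging is needed, that the whole distribution is identified, and that the number $n$ of unshared observations may diverge arbitrarily slowly. This covers the daily or weekly updates of a long window, for which $n\ll T$. The condition $n\to\infty$ cannot be removed.

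## II. Theoretical results

### A. Overlap function and main result

Let $x_t$ be independent $\mathcal N(0,C)$ vectors in $\mathbb R^N$. For two sets of dates $I,\tilde I$ of sizes $T,\tilde T$, put

$$S=\frac1T\sum_{t\in I}x_tx_t^\top,\qquad \tilde S=\frac1{\tilde T}\sum_{t\in\tilde I}x_tx_t^\top .$$

Let $T_0=|I\cap\tilde I|$, $n=T-T_0$, $q=N/T$ and $\operatorname{tr}=N^{-1}\operatorname{Tr}$. A tilde always denotes the same object for the second window. For $\lambda>0$, the Marčenko–Pastur equation

$$\lambda=\frac1m+q\operatorname{tr}\frac{C}{1-mC}\tag{1}$$

has a solution with $\operatorname{Im}m>0$ exactly when the associated spectral density $\varrho=\varrho(\lambda)$ is positive. That solution is unique, and $\operatorname{Im}m=\pi q\varrho$ [14].

**Assumption.** For some fixed $c_0>0$, the eigenvalues of $C$ and the numbers $q,\tilde q,\tilde n/n,\lambda,\tilde\lambda$ lie in $[c_0,1/c_0]$, and $\varrho(\lambda),\tilde\varrho(\tilde\lambda)\ge c_0$.

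The constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $c_0$ and on fixed exponents. Define

$$h_j=\operatorname{tr}\frac{C^j}{(1-mC)(1-\tilde mC)},\qquad 
\Psi=h_0+\frac{\theta m\tilde m\,h_1^2}{1-\theta m\tilde m\,h_2},\qquad \theta=\frac{NT_0}{T\tilde T}.$$

For any such expression $X$, let $X^-$ be obtained by conjugating all the quantities that carry a tilde, and set $\mathcal IX=\frac12\operatorname{Re}(X^--X)$. The overlap function is

$$\Phi=\frac{\mathcal I\Psi}{\pi^2\lambda\tilde\lambda\,\varrho\tilde\varrho}.\tag{2}$$

This is the formula of [4], and that of [3] when $\theta=0$. It contains $C$ only through $m$ and $\tilde m$. Indeed, with $\upsilon=(\lambda-1/m)/q$, partial fractions give

$$h_2=\frac{\upsilon-\tilde\upsilon}{m-\tilde m},\qquad h_1=\frac{m\upsilon-\tilde m\tilde\upsilon}{m-\tilde m},\qquad h_0=1+\frac{m^2\upsilon-\tilde m^2\tilde\upsilon}{m-\tilde m},$$

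to be read as derivatives if $m=\tilde m$.

Let $u$ be a unit eigenvector of $S$ for the eigenvalue closest to $\lambda$, and define $\tilde u$ likewise. Their signs are chosen independently at random. Put

$$\eta=\frac nN,\qquad E=\frac\lambda q,\qquad \Delta=\tilde E-E,\qquad \mathcal O=\sqrt{N/\Phi}\,\langle u,\tilde u\rangle .$$

**Theorem 1.** *Let $Z$ be a standard normal variable, and fix $\varepsilon>0$ and $d\ge0$. For $n\ge n_0(c_0,\varepsilon,d)$ and every function $F$ with $|F(x)-F(y)|\le|x-y|(1+|x|+|y|)^d$,*

$$|\mathbb EF(\mathcal O)-\mathbb EF(Z)|\lesssim n^{-1/2+\varepsilon}.$$

*In particular, $N\,\mathbb E\langle u,\tilde u\rangle^2=\Phi\,\big(1+O(n^{-1/2+\varepsilon})\big)$.*

The error is relative and uniform, although $\Phi$ ranges from order $n/N$ to order $N/n$. For disjoint windows it is $N^{-1/2+\varepsilon}$, the accuracy anticipated in [3].

The proof uses two properties of the chosen eigenvalue $\lambda'$. It is a function of $S$, and every $L^a$ norm of $N|\lambda'-\lambda|$ is $O(n^\varepsilon)$ for every $\varepsilon>0$. Hence, if $n$ is at least a fixed power of $N$, the theorem also applies to eigenvalues of prescribed rank whenever eigenvalue rigidity [15] holds.

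### B. Conditioning on the shared observations

Fix a small $\varepsilon>0$, and let $k=\lfloor n^\varepsilon\rfloor$ and $\epsilon_n=n^{-1/2+\varepsilon}$. We write w.h.p. for "with probability at least $1-n^{-D}$, for every fixed $D$ and large $n$". Set

$$P=C^{-1},\qquad w_t=\frac{P^{1/2}x_t}{\sqrt N},\qquad K=\sum_{t\in I\cap\tilde I}w_tw_t^\top,\qquad b=\lambda m,$$

$$\zeta=\frac{(n+k)b}{N},\qquad M=(EP-K-\zeta)^{-1},\qquad G=(M^*M)^{1/2}.$$

The matrix $G$ is real symmetric, $G^2=\operatorname{Im}M/\operatorname{Im}\zeta$, and $\operatorname{Im}\zeta\asymp|\zeta|\asymp\eta$. The matrices $M$ and $\tilde M$ depend only on the shared observations.

**Proposition 2.** *For large $n$, $\Phi\asymp\eta/(\Delta^2+\eta^2)$. Moreover, w.h.p.,*

$$\operatorname{tr}(P\operatorname{Im}M)=\pi q\varrho+O(\epsilon_n),\qquad 
\operatorname{tr}(\operatorname{Im}M\,P\operatorname{Im}\tilde M\,P)=\pi^2q\tilde q\varrho\tilde\varrho\,\Phi\,\big(1+O(\epsilon_n)\big).$$

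Let $p=C^{1/2}u/|C^{1/2}u|$. Let $\Pi$ be the law of the direction of $Gg$, where $g$ is a standard Gaussian vector and $G$ is held fixed.

**Proposition 3.** *There is an event $\mathcal A$, determined by the observations in $I$ and holding w.h.p., such that for every Borel subset $\mathcal S$ of the sphere,*

$$\mathbb P(p\in\mathcal S,\ \mathcal A\mid\text{shared observations})\le e^{O(k)}\,\Pi(\mathcal S).$$

*In addition, every moment of $\Delta\langle u,\tilde u\rangle/\eta$ is bounded.*

These propositions are proved in Appendices B and C.

### C. Convolution formula

Proposition 3 does not say that $u$ is Gaussian, since the factor $e^{O(k)}$ is large. However, an inner product of two independent vectors is insensitive to such a factor. The next lemma is a variant of Sudakov's argument on typical projections [16]; see [17, 18] for related statements.

**Lemma 4.** *Let $g,\tilde g$ be independent, each with density at most $e^H$ relative to the standard Gaussian law, where $H\ge1$. Let $B$ be a real matrix with $\|B\|_{\rm HS}=1$. For every 1-Lipschitz $F$,*

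$$|\mathbb EF(g^\top B\tilde g)-\mathbb EF(Z)|\lesssim H\|B\|.$$

*Also, $|g^\top B\tilde g|\lesssim H$ with probability at least $1-e^{-H}$.*

*Proof.* Write $\mathbb E_0$ for the standard Gaussian expectation. If $\Xi$ is $L$-Lipschitz, Gaussian concentration gives

$$\mathbb P\big(|\Xi(g)-\mathbb E_0\Xi|>xL\big)\le2e^{H-x^2/2},\qquad\text{so}\qquad \mathbb E|\Xi(g)-\mathbb E_0\Xi|\lesssim L\sqrt H.\tag{3}$$

For linear functions this gives $\mathbb E|g^\top Bv|\lesssim\sqrt H\|B\||v|$. Hence $\Xi(v)=\mathbb EF(g^\top Bv)$ has Lipschitz constant $O(\sqrt H\|B\|)$. Applying (3) to $\tilde g$, we get

$$\mathbb EF(g^\top B\tilde g)=\mathbb EF(|B^\top g|Z)+O(H\|B\|),$$

with $Z$ independent of $g$. The function $|B^\top g|$ is $\|B\|$-Lipschitz with Gaussian mean square 1, so its Gaussian mean is $1+O(\|B\|)$. By (3), $\mathbb E\big||B^\top g|-1\big|\lesssim\sqrt H\|B\|$, which proves the first claim. The second follows from the Gaussian tail bound $2e^{-cx}$ for $g^\top B\tilde g$, multiplied by $e^{2H}$. ∎

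*Proof of Theorem 1.* Condition on the shared observations. W.h.p. they satisfy Proposition 2 and give conditional probability at least $1/2$ to each of $\mathcal A$ and $\tilde{\mathcal A}$. Condition further on these two events. They involve disjoint sets of remaining observations, so $p$ and $\tilde p$ are independent, with laws bounded by $e^{O(k)}\Pi$ and $e^{O(k)}\tilde\Pi$.

Given $p$, draw a length from the Gaussian conditional law of $|Gg|$ given the direction of $Gg$. This represents $p$ as the direction of $Gg$, where $g$ now has relative density at most $e^{O(k)}$. Do the same for $\tilde p$. Then

$$\langle u,\tilde u\rangle=\frac{g^\top B\tilde g}{|P^{1/2}Gg|\,|P^{1/2}\tilde G\tilde g|},\qquad B=GP\tilde G .$$

The function $|P^{1/2}Gg|$ has Gaussian mean square $V=\operatorname{Tr}PG^2\asymp N/\eta$ and Lipschitz constant $O(1/\eta)=O(\sqrt{V/n})$. By (3), it equals $\sqrt V(1+O(\epsilon_n))$ w.h.p. Proposition 2 gives

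$$\frac{\|B\|_{\rm HS}^2}{V\tilde V}=\frac\Phi N\big(1+O(\epsilon_n)\big),\qquad \|B\|_{\rm HS}^2\asymp\frac{N}{\eta(\Delta^2+\eta^2)}.\tag{4}$$

Next, $\|B\|=\|MP\tilde M\|\lesssim\eta^{-2}$, and the resolvent identity reads

$$\Delta\,MP\tilde M=M-\tilde M+(\tilde\zeta-\zeta)M\tilde M.\tag{5}$$

Together these give $\|B\|\lesssim\eta^{-1}(\eta+|\Delta|)^{-1}$, so $\|B\|/\|B\|_{\rm HS}\lesssim n^{-1/2}$.

Thus, w.h.p., $\mathcal O=(1+O(\epsilon_n))\,g^\top B\tilde g/\|B\|_{\rm HS}$ and $|\mathcal O|\lesssim k$. Replace $F$ by the continuous function that agrees with it on an interval $|x|\lesssim k$ containing these values and is constant on either side. Lemma 4 then gives an error $O(k^{d+1}\epsilon_n)$.

Finally, $\mathcal O^2\lesssim n\,(1+\Delta^2\langle u,\tilde u\rangle^2/\eta^2)$. By Proposition 3, every moment of $\mathcal O$ is bounded by a power of $n$, so the exceptional events contribute negligibly. Since $\varepsilon$ is arbitrary, the theorem follows. ∎

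The first identity in (4) says that $\Phi/N\approx\operatorname{Tr}\Sigma\tilde\Sigma$, where $\Sigma=P^{1/2}G^2P^{1/2}/V$. This is the convolution formula of [3], with the shared data playing the role of the common matrix.

## III. Application

### A. Eigenvector stability

Theorem 1 gives a null law for one pair of eigenvectors: under stationarity, $N\langle u,\tilde u\rangle^2/\Phi$ is asymptotically $\chi_1^2$. For a window of fixed length shifted by $n$ steps, the variance takes a simple form.

**Corollary 5.** *Let $T=\tilde T$ and $\varphi=\arg m(\lambda)$. For every $n\ge1$,*

$$\Phi=\frac1{\pi\varrho}\,\frac{\Gamma}{(\lambda-\tilde\lambda)^2+\Gamma^2}+O(1),\qquad \Gamma=\frac{2n\sin^2\varphi}{\pi N\varrho}.\tag{6}$$

*If $\tilde\lambda=\lambda$, $n\to\infty$ and $n/T\to0$, then $2n\sin^2\varphi\,\langle u,\tilde u\rangle^2$ converges to $\chi_1^2$, in law and with all moments.*

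Equation (6) is proved in Appendix B, and the second claim then follows from Theorem 1. The half-width of the profile is $(2/\pi)n\sin^2\varphi$ level spacings, whatever the dimension. For $C=1$, Eq. (1) gives

$$\sin^2\varphi=\frac{(\lambda_+-\lambda)(\lambda-\lambda_-)}{4\lambda},\qquad\lambda_\pm=(1\pm\sqrt q)^2 .$$

Equation (6) also shows that the range of Theorem 1 is optimal. If $n$ stays bounded as $N\to\infty$ and $\tilde\lambda=\lambda$, then $\Phi/N\asymp1$. The variable $\mathcal O$ is then bounded and cannot be asymptotically Gaussian.

### B. Cross-validation

The discussion of cross-validation in [3] supposes that the eigenvectors of a training set remain close to those of the full sample. Two training sets that omit different folds of size $n$ are exactly two windows as above. By Corollary 5, their eigenvectors at the same bulk position are nearly orthogonal once $n$ is large, even if $n\ll T$. They cannot both be close to one vector.

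The stable quantity is the oracle value. Lemma C3 shows that, w.h.p.,

$$\langle u,Cu\rangle=\frac{1+O(N^{-1/2+\varepsilon})}{\lambda|m(\lambda)|^2},$$

and the same holds for $\tilde u$. This is the Ledoit–Péché value [1]. Its validity for individual eigenvectors is not new (see [9–11]), but we need it and include a short Gaussian proof.

## IV. Conclusion

We have shown that the overlap between two bulk eigenvectors of sample covariance matrices on intersecting windows is Gaussian, from a slowly diverging shift up to disjoint windows. The averaged formulas of [3, 4] therefore give the variance of each individual overlap. We have not treated the spectral edges, non-Gaussian data, nested windows, or the error made when $m$ is estimated from the sample. The limiting law for bounded $n$ also remains open.

## Appendix A: The resolvent along the sequence of observations

We write $X=O_*(y)$ on $\Omega$ if $\|1_\Omega X\|_{L^a}\lesssim y$ for every fixed $a$, once the large parameter exceeds a threshold depending on $a$. For $w\sim\mathcal N(0,1/N)$ independent of a complex matrix $B$, we use the standard bound

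$$w^\top Bw-\operatorname{tr}B=O_*(\|B\|_{\rm HS}/N).\tag{A1}$$

For large $|m|$ the right side of (1) is $O(1/|m|)$. Hence $|m|\asymp\operatorname{Im}m\asymp1$. Put

$$\omega=b/q,\qquad M_*=(EP-\omega)^{-1},\qquad \gamma=\operatorname{tr}M_*,\qquad \mathfrak g=\operatorname{tr}PM_*,\qquad f=\frac{bM_*}{\sqrt q}=\frac{\sqrt q\,mC}{1-mC}.$$

Equation (1) and its imaginary part give

$$\gamma=1-1/b,\qquad \operatorname{Im}\mathfrak g=\pi q\varrho,\qquad \operatorname{tr}f^*f=1.\tag{A2}$$

Also $\operatorname{Im}\gamma\asymp1$ and $\operatorname{Im}f\gtrsim1$. Since $\operatorname{Re}(1-\operatorname{tr}f\tilde f)\ge\frac12\operatorname{tr}(\operatorname{Im}f+\operatorname{Im}\tilde f)^2$, we obtain

$$\operatorname{Re}(1-\varsigma\operatorname{tr}f\tilde f)\gtrsim1\qquad(0\le\varsigma\le1),\tag{A3}$$

and the same with $\tilde f$ replaced by $f$.

Number the observations in $I$ from 1 to $T$, the shared ones first. For an integer $k$ and $0\le t\le T$, let

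$$K_t=\sum_{j\le t}w_jw_j^\top,\quad A_t=EP-K_t,\quad \ell_t=T-t+k,\quad \zeta_t=\frac{\ell_tb}N,\quad M_t=(A_t-\zeta_t)^{-1},\quad\gamma_t=\operatorname{tr}M_t.$$

For $k=\lfloor n^\varepsilon\rfloor$ we have $M_{T_0}=M$. The points $\zeta_t$ form a discrete version of the characteristics used in [19], and the proof below uses the leave-one-out method [20]. We give it because we need errors that involve no power of $N$ or $\log N$.

**Lemma A1.** *Fix $\varepsilon,D>0$ and a deterministic $B$ with $\|B\|\lesssim1$. For $k_0(\varepsilon,D)\le k\le\sqrt N$, with probability at least $1-k^{-D}$,*

$$|\operatorname{tr}B(M_t-M_*)|\le\ell_t^{-1/2+\varepsilon}\qquad\text{for all }0\le t\le T.$$

*Proof.* We may take $\varepsilon$ small. Let $\Omega_t=\{|\gamma_t-\gamma|\le\delta\}$ for a small constant $\delta$. Drop the index $t$ from $\ell,\zeta,M$. Let $M^{(j)}$ be $M$ with $w_j$ removed, and $\beta_j=(1-w_j^\top M^{(j)}w_j)^{-1}$. Then

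$$M=M^{(j)}+\beta_jM^{(j)}w_jw_j^\top M^{(j)},\qquad Mw_j=\beta_jM^{(j)}w_j,\qquad |\operatorname{tr}B(M-M^{(j)})|\le\frac{\|B\|}{N\operatorname{Im}\zeta}.\tag{A4}$$

The inequality holds for every $B$, because $|\beta_j|^{-1}\ge\operatorname{Im}w_j^\top M^{(j)}w_j=\operatorname{Im}\zeta\,|M^{(j)}w_j|^2$.

On $\Omega_t$ we have $\operatorname{Im}\operatorname{tr}M^{(j)}\asymp1$, and hence $\|M^{(j)}\|_{\rm HS}^2\lesssim N^2/\ell$. These conditions do not involve $w_j$. Under them, $\operatorname{Im}w_j^\top M^{(j)}w_j$ is a sum of independent $\chi_1^2$ variables with positive weights, each $O(1/\ell)$, of total $\gtrsim1$. Its Laplace transform at $x$ is at most $(1+cx/\ell)^{-c'\ell}$, so each of its negative moments is bounded for large $\ell$. With (A1), this gives on $\Omega_t$

$$\beta_j=\frac1{1-\gamma_t}+O_*(\ell^{-1/2}),\qquad w_j^\top BM^{(j)}w_j=\operatorname{tr}BM+O_*(\|B\|\ell^{-1/2}).\tag{A5}$$

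Let $\omega'=\zeta+N^{-1}\sum_{j\le t}\beta_j$. From $M(EP-\zeta-K_t)=1$ we get

$$\operatorname{tr}BM(EP-\omega')=\operatorname{tr}B+\mathcal E(B),\qquad \mathcal E(B)=\frac1N\sum_{j\le t}\beta_j\big(w_j^\top BM^{(j)}w_j-\operatorname{tr}BM\big).$$

The error $\mathcal E(B)$ is linear in $B$, and is $O_*(\|B\|\ell^{-1/2})$ on $\Omega_t$. The same bound therefore holds for $\sum_{i\ge0}(2\|M_*\|)^{-i}|\mathcal E(M_*^{i+1}B)|$.

By Markov's inequality, outside an event of probability $\ell^{-D-2}$, the event $\Omega_t$ implies two things. First, this series is $O(\ell^{-1/2+\varepsilon/2})$, both for the given $B$ and for $B=1$. Second, since $k/N\lesssim\ell^{-1/2}$,

$$\omega'-\omega=\frac tN\,b^2(\gamma_t-\gamma)+O\big(|\gamma_t-\gamma|^2+\ell^{-1/2+\varepsilon/2}\big).$$

For small $\delta$ we then have $|\omega'-\omega|\,\|M_*\|\le1/2$. Replacing $B$ by $(EP-\omega')^{-1}B=\sum_i(\omega'-\omega)^iM_*^{i+1}B$ gives

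$$\operatorname{tr}BM=\operatorname{tr}B(EP-\omega')^{-1}+O(\ell^{-1/2+\varepsilon/2}).\tag{A6}$$

For $B=1$, expansion around $\omega$ yields

$$\Big(1-\frac tT\operatorname{tr}f^2\Big)(\gamma_t-\gamma)=O\big(|\gamma_t-\gamma|^2+\ell^{-1/2+\varepsilon/2}\big).$$

By (A3), $|\gamma_t-\gamma|\lesssim\ell^{-1/2+\varepsilon/2}$. Then (A6) gives the claim at time $t$.

It remains to propagate $\Omega_t$. We have $\gamma_0=\gamma+O(k/N)$, so $\Omega_0$ holds. On $\Omega_t$, adding one observation changes the trace by $O(1/\ell)$, by (A4). Shifting $\zeta$ by $b/N$ changes it by $O(N^{-2}\|(A_{t+1}-\zeta_t)^{-1}\|_{\rm HS}^2)=O(1/\ell)$. The improved bound at time $t$ thus implies $\Omega_{t+1}$. The exceptional probabilities sum to at most $k^{-D}$. ∎

**Lemma A2.** *The eigenvalue $s$ of $S/q$ closest to $E$ satisfies $N|s-E|=O_*(1)$.*

*Proof.* Let $L$ be a large integer and $t=T-(L-1)k$, so that $\zeta_t=L\zeta_T$. On the event of Lemma A1, $\operatorname{Im}\gamma_T\gtrsim1$. Applying (A4) $(L-1)k$ times, we also have $\operatorname{Im}\operatorname{tr}(A_T-L\zeta_T)^{-1}\lesssim1$, uniformly in $L$. If $A_T$ had no eigenvalue in $[-Lk/N,Lk/N]$, termwise comparison would give

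$$\operatorname{Im}\gamma_T\lesssim L^{-1}\operatorname{Im}\operatorname{tr}(A_T-L\zeta_T)^{-1},$$

which is impossible for large $L$. Since $A_T=P^{1/2}(E-S/q)P^{1/2}$, we get $N|s-E|\lesssim k$ with probability at least $1-k^{-D}$, for all $k_0\le k\le\sqrt N$. Larger deviations are controlled by the case $k=\lfloor\sqrt N\rfloor$ and by $\|S\|=O_*(1)$. ∎

## Appendix B: The variance

We prove Proposition 2 and Eq. (6). The first estimate of the proposition on $M$ is Lemma A1 with $B=P$. Below, each identity also holds in its "$-$" version, with the quantities carrying a tilde conjugated.

### 1. Deterministic identities

Let $\tau=T_0/N$, $y_j=\operatorname{tr}P^jM_*\tilde M_*$ and

$$X_0=\frac{y_0}{1-\tau b\tilde by_0},\qquad X_1=\frac{y_1}{1-\tau b\tilde by_0},\qquad X_2=y_2+\tau b\tilde b\,y_1X_1 .$$

Then $X_2=\Psi/(E\tilde E)$, so

$$\mathcal IX_2=\pi^2q\tilde q\varrho\tilde\varrho\,\Phi.\tag{B1}$$

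We have $\tau b\tilde by_0=T_0(T\tilde T)^{-1/2}\operatorname{tr}f\tilde f$. The denominators are therefore nonzero by (A2), and $X_j=O(1)$ by (A3). The $X_j^-$ can be large.

From $(EP-\omega)M_*=1$ we get $Ey_1=\tilde\gamma+\omega y_0$ and $Ey_2=\tilde{\mathfrak g}+\omega y_1$. With $\kappa=\eta b+\tau b\tilde b$ and $\tilde b(1-\tilde\gamma)=1$, these become

$$EX_1=\tilde\gamma+\kappa X_0,\qquad EX_2=\tilde{\mathfrak g}+\kappa X_1.\tag{B2}$$

The same relations hold with the windows exchanged. Setting $\alpha=\tilde\eta\tilde b-\eta b$ and combining the two versions, we find

$$\Delta^2X_2=\Delta(\mathfrak g-\tilde{\mathfrak g})+\alpha(\gamma-\tilde\gamma)+\alpha^2X_0,\tag{B3}$$

$$b\tilde b\,\mathcal D\,X_0=E\gamma-\tilde E\tilde\gamma,\qquad \mathcal D=\tau\Delta+\frac{\tilde E\eta}{\tilde b}-\frac{E\tilde\eta}{b}.\tag{B4}$$

Now $\operatorname{Im}\mathcal D^-=\tilde E\eta\operatorname{Im}\tilde\gamma+E\tilde\eta\operatorname{Im}\gamma\asymp\eta$, and $\mathcal D^-=\tau\Delta+O(\eta)$. If $\eta$ is small then $\tau\asymp1$, and otherwise $|\Delta|\lesssim\eta$. In both cases

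$$|\mathcal D^-|\asymp\eta+|\Delta|,\qquad |X_j^-|\lesssim(\eta+|\Delta|)^{-1}.\tag{B5}$$

### 2. Concentration

Let $Y_0=\operatorname{tr}M\tilde M$, $Y_1=\operatorname{tr}MP\tilde M$ and $Y_2=\operatorname{tr}MP\tilde MP$. Then $\mathcal IY_2=\operatorname{tr}(\operatorname{Im}M\,P\operatorname{Im}\tilde M\,P)$. By Lemma A1 and Cauchy–Schwarz, w.h.p. all such traces containing both resolvents are $O(1/\eta)$.

For bounded deterministic $B,B'$ and a shared observation $w=w_j$, (A4) gives

$$w^\top B\tilde MB'Mw=\beta_j\Big[w^\top B\tilde M^{(j)}B'M^{(j)}w+\tilde\beta_j\,(w^\top B\tilde M^{(j)}w)(w^\top\tilde M^{(j)}B'M^{(j)}w)\Big].$$

Work on the event where $\Omega_{T_0}$ and $\tilde\Omega_{T_0}$ hold and $\operatorname{tr}B\tilde M=O(1)$. By (A1) and (A4), each quadratic form with two resolvents equals the corresponding trace with $M,\tilde M$, up to $O_*(n^{-1/2}/\eta)$. The other factors are given by (A5). Summing over $j$ in $L^a$ and using Lemma A1, we obtain w.h.p.

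$$\operatorname{tr}KB\tilde MB'M=\tau b\operatorname{tr}B\tilde MB'M+\tau b\tilde b\,\operatorname{tr}(B\tilde M)\operatorname{tr}(\tilde MB'M)+O(\epsilon_n/\eta).\tag{B6}$$

Take $B=1$ and $B'=1$ or $P$. Use $MK=M(EP-\zeta)-1$ and the symmetry of $M,\tilde M$. This shows that the $Y_j$ satisfy (B2) up to $O(\epsilon_n/\eta)$. It therefore suffices to estimate $Y_0$ and $Y_0^-$.

For $Y_0$, insert $M=M_*+M(K-\tau b+kb/N)M_*$ and apply (B6) with $B=M_*$, $B'=1$. This gives $(1-\tau b\tilde by_0)Y_0=y_0+O(\epsilon_n/\eta)$, and (A3) applies.

For $Y_0^-$, use the trace of (5), which reads $\Delta Y_1=\gamma-\tilde\gamma+\alpha Y_0+O(\epsilon_n)$. Eliminating $Y_1$ with the first relation in (B2) gives (B4) for $Y_0^-$, with error $O(\epsilon_n(1+|\Delta|/\eta))$. Then (B5) applies. In both cases, w.h.p.,

$$|Y_j-X_j|+|Y_j^--X_j^-|\lesssim\epsilon_n/\eta .$$

A better bound is needed when $|\Delta|\gg\eta$. By (5), the exact analogue of (B3) is

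$$\Delta^2Y_2=\Delta\operatorname{tr}P(M-\tilde M)+(\tilde\zeta-\zeta)\operatorname{tr}(M-\tilde M)+(\tilde\zeta-\zeta)^2Y_0 .$$

The first term is annihilated by $\mathcal I$, here and in (B3). The other two differ from those of (B3) by $O(\eta\epsilon_n)$. Hence, w.h.p.,

$$|\mathcal IY_2-\mathcal IX_2|\lesssim\epsilon_n\,\frac{\eta}{\Delta^2+\eta^2}.\tag{B7}$$

### 3. Size and shape of the variance

Subtracting the two equations (1), divided by $q$ and $\tilde q$ respectively, gives

$$\Delta=\frac{m-\tilde m}{qm\tilde m}\big(1-\operatorname{tr}f\tilde f+O(\eta)\big)+O(\eta).$$

By (A3), $\tilde m=m+O(\eta+|\Delta|)$. Also $\tau=1/q-\eta$. Equations (B2), (B4) and (B5) now give

$$X_2^-=\frac{\tau^2|b|^4}{E^2}X_0^-+O(1)=\frac{2i\pi\varrho}{\mathcal D^-}+O(1),\qquad 
\Phi=\frac{\operatorname{Im}\mathcal D^-}{\pi q^2\varrho\,|\mathcal D^-|^2}+O(1).\tag{B8}$$

When $T=\tilde T$, we have $q^2\mathcal D^-=\tilde\lambda-\lambda+i\Gamma+O(\eta(\eta+|\Delta|))$. This proves (6), without using that $n$ is large.

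Finally we show that $\Phi\asymp\eta/(\Delta^2+\eta^2)$. Equations (B3) and (B5) give

$$\Delta^2\,\mathcal IX_2=\eta\operatorname{Im}b\operatorname{Im}\tilde\gamma+\tilde\eta\operatorname{Im}\tilde b\operatorname{Im}\gamma+O\Big(\frac{\eta^2}{\eta+|\Delta|}\Big).$$

This settles the case $|\Delta|\ge L\eta$, for a large constant $L$. For $|\Delta|\le L\eta$, the upper bound follows from (B5). The lower bound follows from (B8) if $\eta$ is below a small constant. If $\eta$ is above that constant, then $\|K\|\lesssim1$ w.h.p., so $\operatorname{Im}M,\operatorname{Im}\tilde M\gtrsim1$ and $\mathcal IY_2\gtrsim1$. By (B7), $\mathcal IX_2\gtrsim1$ for large $n$.

Together with (B1) and (B7), this proves Proposition 2. ∎

## Appendix C: The conditional law of an eigenvector

We count eigenpairs with the Kac–Rice method. Related formulas have been used for eigenvector statistics of other ensembles in [21–23]. Here we only need an upper bound on the determinant that appears in them.

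Let $\nu\le T$ be large; we shall take $\nu=T$ and $\nu=n$. Put $t_0=T-\nu$, $k=\lfloor\nu^\varepsilon\rfloor$ and $A=A_{t_0}$. Let $W$ be the $N\times\nu$ matrix formed by the last $\nu$ vectors $w_j$. The zeros of $\chi(s)=\det(sP-K_T)$ are the eigenvalues of $S/q$, and the nonzero ones are almost surely simple. Define

$$\Theta(z)=\log|\det(A-z)|+N\operatorname{Re}z-\nu\log\frac{eN|z|}{\nu}.$$

### 1. The determinant

**Lemma C1.** *For every $D$ and large $\nu$, with probability at least $1-\nu^{-D}$,*

$$|\chi'(s)|\le N e^{\Theta(\zeta_{t_0})+O(k)}\qquad\text{for all }|s-E|\le k/N .$$

*Proof.* We use $|\det(1+B)|\le\exp(\operatorname{Re}\operatorname{Tr}B+\frac12\|B\|_{\rm HS}^2)$, which follows from $\det Y\le e^{\operatorname{Tr}(Y-1)}$ for $Y=(1+B)^*(1+B)$.

Let $L_t=\log|\det(A_t-\zeta_t)|$ and $\xi_t=w_{t+1}^\top M_tw_{t+1}-\gamma_t$, and work on the event of Lemma A1. Adding $w_{t+1}$ multiplies the determinant by

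$$1-\gamma_t-\xi_t=b^{-1}\big(1-b(\gamma_t-\gamma+\xi_t)\big).$$

Shifting $\zeta_t$ then multiplies it by $\det\big(1+\frac bN(A_{t+1}-\zeta_t)^{-1}\big)$, whose logarithmic modulus is at most $\operatorname{Re}(b\gamma_t)+O(1/\ell_t)$. The terms linear in $\gamma_t-\gamma$ cancel, and $b\gamma=b-1$. Hence

$$L_{t+1}-L_t\le\operatorname{Re}b-1-\log|b|-\operatorname{Re}(b\xi_t)+O\big(\ell_t^{-1}+|\gamma_t-\gamma|^2+|\xi_t|^2\big).$$

By Lemma A1 and (A1), with the required probability the error term is $O(\ell_t^{-1+\varepsilon/2})$ for all $t$. Its sum over $t\ge t_0$ is $O(k)$. The variables $1_{\Omega_t}\xi_t$ are martingale differences of size $O_*(\ell_t^{-1/2})$, so their sum is $O_*(\sqrt{\log\nu})$ by Burkholder's inequality. Therefore

$$L_T\le L_{t_0}+\nu(\operatorname{Re}b-1-\log|b|)+O(k)=\Theta(\zeta_{t_0})+O(k).$$

For complex $s$ with $|s-E|\le2k/N$,

$$|\chi(s)|=e^{L_T}\big|\det\big(1+M_T(\zeta_T+(s-E)P)\big)\big|\le e^{L_T+O(k)},$$

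because $\operatorname{tr}M_T$ and $\operatorname{tr}PM_T$ are $O(1)$ and $\|M_T\|_{\rm HS}^2\lesssim N^2/k$. Cauchy's estimate concludes the proof. ∎

### 2. Counting eigenpairs

Condition on $w_1,\dots,w_{t_0}$. For real $s$ and a unit vector $p$, write $\sigma=s-E$ and $r=p^\top(A+\sigma P)p$. An *eigenpair* is a solution of $(A+\sigma P)p=WW^\top p$. At an eigenpair, $r=|W^\top p|^2$.

**Lemma C2.** *For every measurable $F\ge0$ vanishing where $r\le0$,*

$$\mathbb E\sum_{\substack{\text{eigenpairs}\\ \chi'(s)\ne0}}\frac{F(s,p)}{|\chi'(s)|}\le\iint F\,Q\;ds\,dp,\qquad Q=c_{N,\nu}\,r^{\frac{\nu-N-1}2}\exp\Big(-\frac{N|(A+\sigma P)p|^2}{2r}\Big).$$

*Here $dp$ is surface measure, and $c_{N,\nu}=(N/2)^{\nu/2}(N/2\pi)^{(N-1)/2}/\Gamma(\nu/2)$, with $\Gamma$ Euler's function.*

*Proof.* For fixed $p$, the component of $WW^\top p$ along $p$ is $r'=|W^\top p|^2\sim\chi^2_\nu/N$. Given $r'$, the orthogonal component is centred Gaussian with variance $r'/N$ per coordinate. Multiplying these densities shows that $Q$ is the density of $WW^\top p$ at the point $(A+\sigma P)p$. This density is jointly continuous where $r>0$.

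The map $\Xi(s,p)=(sP-K_T)p$ has, at a zero, the Jacobian

$$(p^\top Pp)\,\big|\det(sP-K_T)|_{p^\perp}\big|=|\chi'(s)|.$$

Let $F$ be continuous with compact support in $\{r>0\}$. By the inverse function theorem, the sum in the lemma is at most

$$\liminf_{\delta\to0}\frac1{\operatorname{vol}\{x\in\mathbb R^N:|x|\le\delta\}}\iint F\,1_{|\Xi|\le\delta}\;ds\,dp .$$

Fatou's lemma gives the bound for such $F$. An inequality between Radon measures extends to all measurable $F\ge0$. ∎

We now compare $Q$ with a Gaussian direction. Let $z\ne0$ be complex with $A-z$ invertible, and put

$$R=|(A-z)p|^2,\qquad \mathfrak e=|(A+\sigma P-z)p|^2-R=2\sigma\,p^\top P(A+\sigma P-\operatorname{Re}z)p-\sigma^2|Pp|^2 .$$

The direction of $((A-z)^*(A-z))^{-1/2}g$ has density $\Pi_z(p)=|\det(A-z)|\,R^{-N/2}/|\mathbb S^{N-1}|$. We have

$$|(A+\sigma P)p|^2=R+\mathfrak e+2r\operatorname{Re}z-|z|^2,$$

and Stirling's formula gives $c_{N,\nu}|\mathbb S^{N-1}|e^{-N/2}\lesssim\sqrt\nu\,(eN/\nu)^{\nu/2}$. Substituting, we obtain

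$$Q\lesssim\sqrt{\frac\nu r}\;\Pi_z(p)\;U\Big(\frac Rr\Big)\exp\Big[-\Theta(z)+\nu J\Big(\frac{\nu r}{N|z|^2}\Big)-\frac{N\mathfrak e}{2r}\Big],\tag{C1}$$

where

$$U(x)=(xe^{1-x})^{N/2},\qquad J(x)=\tfrac12(\log x+1/x-1).$$

Note that $U\le1$, that $\int_0^\infty U(x)\,dx/x\lesssim N^{-1/2}$, and that $J(x)=O((x-1)^2)$ near 1.

### 3. The oracle value

From now on, $(s,p)$ is the eigenpair selected in Section II.

**Lemma C3.** *W.h.p.,*

$$p^\top K_Tp=\frac{s}{\langle u,Cu\rangle}=\frac{|b|^2}q\Big(1+O\big(T^{-(1-\varepsilon)/2}\big)\Big).$$

*Proof.* Take $\nu=T$, so that $A=EP$ and $\Theta$ is deterministic. Use Lemma C1 with $k'=\lfloor T^{\varepsilon/2}\rfloor$ in place of $k$. Let

$$\Lambda(v)=\max_{|z|=|\omega|e^v}\Theta(z).$$

By Hadamard's three circles theorem, applied to $\det(A-z)e^{Nz}$, the function $\Lambda$ is convex. By (A2), $\omega$ is a critical point of $\Theta$. On the circle $|z|=|\omega|$, $\Theta$ is a concave function of $\cos\arg z$. Since $\omega$ is not real, it follows that $\Lambda(0)=\Theta(\omega)$. For small real $v$, Taylor's formula gives

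$$\Theta(\omega e^v)=\Theta(\omega)+\frac T2\operatorname{Re}(1-\operatorname{tr}f^2)\,v^2+O(N|v|^3).$$

By (A3) and convexity, $\Lambda(v)\ge\Theta(\omega)+cNv^2$ on any bounded range of $v$.

Consider eigenpairs with $|\sigma|\le k'/N$, and write $r=s\,p^\top Pp=(|b|^2/q)e^{2v}$. Then $v$ is bounded. Split its range into $O(N)$ intervals of length $1/N$. For each interval, take a point $v_i$ in it, and use (C1) with a point $z$ attaining $\Lambda(v_i)$. On that interval $\nu J=O(1)$ and $N\mathfrak e/r=O(k')$. Moreover $\Theta(\zeta_0)=\Theta(\omega)+O(k')$.

By Lemma C2, the probability that the bound of Lemma C1 holds and that such an eigenpair has $v$ in this interval is at most

$$N^2\exp\big(O(k')-cNv_i^2\big).$$

The sum over $|v_i|\ge T^{-(1-\varepsilon)/2}$ is smaller than any power of $T$. By Lemma A2, the selected eigenpair has $|\sigma|\le k'/N$ w.h.p. ∎

### 4. Proof of Proposition 3

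Take $\nu=n$ and $z=\zeta$, so that $\Pi_z$ is the density of $\Pi$.

The $N\times T$ matrix of all the $w_j$ is invariant in law under right multiplication by orthogonal matrices, which preserves $K_T$. Hence, for any vector $v$ determined by $S$ up to sign,

$$|W^\top v|^2=\mathfrak B\;v^\top K_Tv,\qquad \mathfrak B\sim\mathrm{Beta}(n/2,T_0/2),\tag{C2}$$

with $\mathfrak B=1$ if $T_0=0$. Here $\mathfrak B=\frac nT(1+O_*(n^{-1/2}))$.

Apply (C2) to $v=p$ and $v=Pp$. With Lemmas A2 and C3 and $\|K_T\|\lesssim1$, we obtain w.h.p.

$$|\sigma|\le\frac kN,\qquad r=\eta|b|^2\Big(1+O\big(\sqrt{k/n}\big)\Big),\qquad |p^\top P(A+\sigma P)p|=|(W^\top Pp)\cdot(W^\top p)|\lesssim\eta.\tag{C3}$$

Let $\mathcal A$ be the event that (C3) and the bound of Lemma C1 hold. Given the shared observations, the bounds in (C3) define a fixed region of pairs $(s,p)$. In that region $nJ=O(k)$, $N\mathfrak e/r=O(k)$ and $\sqrt{n/r}\lesssim\sqrt N$. Lemma C2 and (C1) therefore give

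$$\mathbb P(p\in\mathcal S,\ \mathcal A\mid\text{shared observations})\le e^{O(k)}N^{3/2}\int_{\mathcal S}\Pi_\zeta(p)\int 1_{0<r\lesssim\eta}\;U(R/r)\,ds\,dp .$$

For fixed $p$, the quantity $R$ does not depend on $s$, while $r$ is affine in $s$ with slope $p^\top Pp\asymp1$. The change of variable $x=R/r$ shows that the inner integral is $O(\eta N^{-1/2})$. The total prefactor is thus $ne^{O(k)}=e^{O(k)}$, as claimed.

For the moment bound, let $Y=C^{1/2}W$ and $\tilde Y=C^{1/2}\tilde W$. Since $\tilde S/\tilde q-S/q=\tilde Y\tilde Y^\top-YY^\top$,

$$(\tilde s-s)\langle u,\tilde u\rangle=(\tilde Y^\top u)\cdot(\tilde Y^\top\tilde u)-(Y^\top u)\cdot(Y^\top\tilde u).$$

Each of the four vectors has squared norm $O_*(\eta)$. This follows from independence for $\tilde Y^\top u$ and $Y^\top\tilde u$, and from (C2) for the other two. By Lemma A2, $\tilde s-s=\Delta+O_*(1/N)$. Hence $\Delta\langle u,\tilde u\rangle=O_*(\eta)$. ∎
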